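# Evolutionary games and epistatic quasispecies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mutating sequences that play the hawk-dove game, with a strategy that may depend nonlinearly on the genotype. For additive loci of equal effect, Lässig, Tria and Peliti found a stationary distribution in closed form. We prove that every genotype-phenotype map has exactly one stationary distribution, and we compute its mean and variance for long sequences when the strategy increases with the number of hawk alleles. For a large class of maps with diminishing returns, this quasispecies attracts every initial population, provided the Nash strategy is at least as hawkish as the neutral mean. The relaxation rate has a lower bound independent of sequence length and selection strength. The proviso cannot be omitted: for explicit maps in the same class, almost every population oscillates forever, however small the mutation rate.

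## Introduction

Whether mutation and selection bring a population to rest is one of the oldest questions of population genetics. In Eigen's quasispecies theory [1] they do, because fitness is fixed and the dynamics is linear up to normalization. In evolutionary game theory [2], fitness responds to the composition of the population, and this argument is lost.

Lässig, Tria and Peliti [3] joined the two theories by letting a sequence of $L$ loci encode a mixed strategy of the hawk-dove game. They found a binomial stationary distribution, which stays broad as the mutation rate tends to zero. Their solution requires additive loci, and they did not prove that it is unique or that it is reached.

Interaction between loci, or *epistasis*, is well understood in fixed landscapes. For long sequences, the mean fitness follows from a maximum principle for the ancestors of the population [4], and power-law landscapes change character at the exponent $1/2$ [5]. Less is known under frequency dependence. Lyapunov functions and stability results are available when mutation rates depend only on the target type [6,7], which is not the case for point mutations. Calsina and Cuadrado [8] reduced stationary selection-mutation problems to an eigenvalue problem and a fixed point, and proved local stability of populations concentrated near one evolutionarily stable trait value. Cycles are known for suitable payoffs among three or more types [6,9,10], and for two strategies when a time delay is imposed [11].

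In this Letter we treat the model of ref. [3] with epistasis, and we determine its dynamics as well as its stationary state. Four statements are proved. The quasispecies is unique for every genotype-phenotype map (A). It is globally stable for a class of concave maps that includes all additive maps with positive weights (B). Its mean and variance are explicit for long sequences (C). Finally, it can be unstable (D), although the game has only two strategies and the equation contains no delay. The main results are (B) and (D), for which we know of no earlier counterpart on epistatic sequence spaces.

## Phenotypes and selection

An individual of phenotype $x\in[0,1]$ acts as a hawk with probability $x$. Let the resource have value $\lambda$ and a fight have cost $C\lambda$, with $C>1$. The Nash equilibrium is then $x^*=1/C$. In a well-mixed population with mean strategy $\bar x$, the payoff of $x$ exceeds the average payoff by

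$$\frac{\lambda}{2x^*}\,(x-\bar x)(x^*-\bar x). \tag{1}$$

As in ref. [3], the relative growth rate is $L$ times this quantity.

## Genotypes and epistasis

Each locus has $c$ alleles, of which a fraction $q\in(0,1)$ are hawk alleles, and mutates at rate $\mu$. We write a genotype as $\sigma\in\{0,1\}^L$, with 1 for hawk, and measure time in units of $1/\nu$, where $\nu=\mu c/(c-1)$. A letter then flips from 0 to 1 at rate $q$, and back at rate $1-q$.

Let $G$ be the generator of this process and $P_0$ its stationary product distribution. The operator $G$ is symmetric for the scalar product $\langle f_1,f_2\rangle=\sum_\sigma P_0f_1f_2$. The phenotype is any non-constant function $x(\sigma)\in[0,1]$, and its neutral mean is $\bar x_0=\langle 1,x\rangle$.

For statement (B) we divide the loci into modules and take $x=\sum_j y_j(k_j)$, where $k_j$ counts the hawk alleles in module $j$. We drop the index $j$ when discussing one module. In a module of $n$ loci, $k$ increases at rate $b_k=q(n-k)$ and decreases at rate $d_k=(1-q)k$. Terms containing $b_n$ or $d_0$ are always omitted. With $\Delta_k=y(k+1)-y(k)$, the mutational bias of the phenotype is $Gy(k)=b_k\Delta_k-d_k\Delta_{k-1}$. We require, in every module and for $0\le k<n$,

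$$\Delta_0\ge\Delta_1\ge\dots\ge\Delta_{n-1}>0,\qquad \gamma_k\equiv\frac{Gy(k)-Gy(k+1)}{\Delta_k}>0. \tag{2}$$

Thus hawk alleles have diminishing returns, and more hawkish genotypes have a more dovish mutational bias. We denote by $\gamma$ the smallest among $q$ and all the $\gamma_k$.

The second condition is easy to test, since

$$\gamma_k\Delta_k=A_k+(1-q)\big[(k+1)\Delta_k-k\Delta_{k-1}\big],\qquad A_k\equiv b_k\Delta_k-b_{k+1}\Delta_{k+1}\ge q\Delta_k. \tag{3}$$

Hence an increasing concave map satisfies (2), with $\gamma=q$, whenever $(k+1)\Delta_k$ is non-decreasing. This covers single loci of any positive weight. It also covers $y\propto\log(k+k_0)$ and $y\propto(k+k_0)^\alpha$ for $k_0\ge1$ and $0<\alpha\le1$, and $y\propto k/(k+k_0)$ for $k_0\ge n$.

Pure powers $y\propto k^\alpha$, $0<\alpha<1$, have $\gamma=q$ once $n$ is large. Indeed, the bracket in (3) is asymptotic to $\alpha\Delta_k$ as $k\to\infty$. For the finitely many $k$ where it is negative, $A_k/\Delta_k$ grows linearly with $n$.

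## Quasispecies equation

Write the genotype distribution as $P=\psi P_0$. Mutation and selection acting in parallel give

$$\partial_t\psi=G\psi+h\,(x-\bar x)\,\psi,\qquad h=K(x^*-\bar x), \tag{4}$$

where $K=\kappa L$ and $\kappa=\lambda/(2x^*\nu)$. Slow mutation means large $\kappa$.

For a given field $h(t)$, eq. (4) is the normalized form of the linear equation $\partial_t\psi=(G+hx)\psi$. Since $|h|\le K$ and $G$ is irreducible, the unit-time propagators have entries between two positive constants. So, after one time unit, every solution is uniformly bounded away from zero. Moreover, such matrices contract Hilbert's projective metric by a fixed factor [12]. Two normalized solutions *in the same field* therefore approach each other exponentially, uniformly in their initial data. We call this *loss of memory*.

For constant $h$, let $\Lambda(h)$ be the largest eigenvalue of $G+hx$, and $\psi_h>0$ its eigenfunction with $\langle1,\psi_h\rangle=1$. Summing the eigenvalue equation shows that the mean strategy in this state is $X(h)=\Lambda(h)/h$, with $X(0)=\bar x_0$.

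**(A)** *For every map and every $K>0$, eq. (4) has exactly one stationary state, $\psi_{\rm s}=\psi_{h_{\rm s}}$, where $h_{\rm s}$ is the unique root of*

$$X(h)+h/K=x^*. \tag{5}$$

*Along any solution, every limit point of the time average of $\bar x$ lies between $\bar x_{\rm s}=X(h_{\rm s})$ and $x^*$.*

Indeed, by the Perron–Frobenius theorem the stationary states are exactly the $\psi_h$ that satisfy (5). Second-order perturbation theory gives $\Lambda''>0$, because $x\psi_h$ is not a multiple of $\psi_h$. Since $\Lambda(0)=0$, we have $X(h)=\int_0^1\Lambda'(rh)\,dr$, and so $X'>0$. This is the convexity argument behind the reduction principle [13]. As $X$ is bounded, (5) has exactly one root.

For the averages we use a test function, as in estimates of growth rates in varying environments [14]. Suppose the time average of $h$ tends to $\eta$ along some sequence of times. Let $\chi$ be the positive multiple of $\psi_\eta$ with $\langle\chi,\chi\rangle=1$. Pairing the terms $\sigma\to\sigma'$ and $\sigma'\to\sigma$, the inequality of arithmetic and geometric means gives $\langle\chi^2,G\psi/\psi\rangle\ge\langle\chi,G\chi\rangle$. Therefore

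$$\frac{d}{dt}\langle\chi^2,\log\psi\rangle\ge\Lambda(\eta)+(h-\eta)\langle\chi^2,x\rangle-hx^*+h^2/K .$$

The left side averages to zero, because $\log\psi$ is bounded for $t\ge1$. The average of $h^2$ is at least the square of the average of $h$, so

$$\eta\,\big[X(\eta)+\eta/K-x^*\big]\le0. \tag{6}$$

The bracket has the sign of $\eta-h_{\rm s}$. Thus $\eta$ lies between $0$ and $h_{\rm s}$, which proves (A).

The function $X$ increases from $\min x$ to $\max x$. If $x^*$ lies strictly between these values, define $h^*$ by $X(h^*)=x^*$. As $K\to\infty$, eq. (5) gives

$$\bar x_{\rm s}=x^*-h^*/K+O(K^{-2}),\qquad \psi_{\rm s}\to\psi_{h^*}>0. \tag{7}$$

The broadness found in ref. [3] therefore holds under arbitrary epistasis: every genotype keeps a positive frequency as $\mu\to0$.

To study stability, put $\log\psi=\log\psi_{\rm s}+w$, with $w$ defined up to a constant. To first order,

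$$\partial_tw=\mathcal Lw-K\,x\operatorname{Cov}(x,w),\qquad \mathcal Lw=\psi_{\rm s}^{-1}\big(G+h_{\rm s}x-\Lambda(h_{\rm s})\big)(\psi_{\rm s}w), \tag{8}$$

with the covariance taken in the stationary population. The operator $\mathcal L$ is a Markov generator with rates $G_{\sigma\sigma'}\psi_{\rm s}(\sigma')/\psi_{\rm s}(\sigma)$. It describes an ancestral line followed backwards in time [4]. On functions modulo constants its eigenvalues are real and negative.

## Approach to equilibrium

**(B)** *Let the map satisfy (2), and let $x^*\ge\bar x_0$. Then every solution of (4) converges to $\psi_{\rm s}$. All eigenvalues of the linearization (8) have real part at most $-\gamma$, for every $K$.*

Exchanging hawks and doves gives the corresponding statement for the mirror-image convex maps when $x^*\le\bar x_0$. Additive maps belong to both classes, so they are covered for every $x^*$.

The proof uses the following form of Doeblin's estimate twice. Let $Q(t)$ be a Markov generator on a finite set, continuous in $t$, in which every other state jumps to a distinguished state $*$ at rate at least $\gamma$. Then $Q=Q'+\gamma(\Pi-1)$, where $\Pi f$ is the constant function $f_*$ and $Q'$ is again a generator. Now $\Pi f$ has no oscillation, and $\Pi^{\sf T}$ annihilates vectors of sum zero. Hence two quantities decay at least as $e^{-\gamma t}$: the oscillation $\max f-\min f$ of a solution of $\dot f=Qf$, and the $\ell^1$ norm of a zero-sum solution of $\dot M=Q^{\sf T}M$.

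Limit sets consist of *complete* solutions, that is, distributions solving (4) for all $t\in\mathbb R$. It is therefore enough to show that a complete solution $\psi(t)$ equals $\psi_{\rm s}$.

*Factorization.* Start the linear equation from the constant function 1 at time $t_0$, in the field $h(t)$ of the complete solution. By loss of memory, these auxiliary solutions, once normalized, converge to $\psi(t)$ as $t_0\to-\infty$. Each of them is a product of functions of the individual $k_j$. Hence $\psi=\prod_j\psi_j(k_j)$.

We label the steps $k\to k+1$ of all modules by $e=(j,k)$ and use the coordinates $\rho_e=\log[\psi_j(k+1)/\psi_j(k)]$. They are bounded uniformly in time. In any such product state,

$$a_e\equiv\frac{\partial\bar x}{\partial\rho_e}=\operatorname{Cov}\big(x,\mathbf 1_{k_j>k}\big)\ge0, \tag{9}$$

because the modules are independent and $y_j$ is increasing.

*The mean does not overshoot $x^*$.* In a given module, let $S_k$ be the probability of having more than $k$ hawk alleles, minus its neutral value. Then $S_{-1}=S_n=0$, and (4) gives

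$$\dot S_k=b_k(S_{k-1}-S_k)+d_{k+1}(S_{k+1}-S_k)+h\,a_k. \tag{10}$$

Put $M_e=\Delta_eS_e$ and $M_*=x^*-\bar x=h/K$. Summation by parts gives $\sum_eM_e=\bar x-\bar x_0$. So the components of $M$ have the constant sum $x^*-\bar x_0\ge0$. Multiplying (10) by $\Delta_k$, summing, and using the definition of $\gamma_k$, we find

$$\dot M_*=\sum_e\gamma_eM_e-KM_*\sum_ea_e\Delta_e. \tag{11}$$

Regard the $a_e(t)$ as given. Equations (10) and (11) then form a linear system for $M$ that has non-negative off-diagonal coefficients and conserves the sum. This is a master equation, in which $e$ jumps to $*$ at rate $\gamma_e\ge\gamma$.

Compare $M$ with the non-negative solution that has all its mass $x^*-\bar x_0$ at $*$ at time $t_0$. Since $M$ is bounded, Doeblin's estimate bounds their difference by a constant times $e^{-\gamma(t-t_0)}$. Letting $t_0\to-\infty$ gives $M\ge0$. In particular, $h(t)\ge0$ for all $t$.

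*The shape of the distribution.* In each module, $\dot\rho_k=F_k(\rho)+h\Delta_k$, where

$$F_k=b_{k+1}\big(e^{\rho_{k+1}}-e^{\rho_k}\big)+d_k\big(e^{-\rho_k}-e^{-\rho_{k-1}}\big)+q\big(1-e^{\rho_k}\big)+(1-q)\big(e^{-\rho_k}-1\big). \tag{12}$$

For $h\ge0$ the convex cone

$$\rho_0\ge\rho_1\ge\dots\ge\rho_{n-1}\ge0 \tag{13}$$

is forward invariant. This is a discrete analogue of the preservation of log-concavity by diffusion [15]. To check it, note that on the face $\rho_k=\rho_{k+1}$,

$$\dot\rho_k-\dot\rho_{k+1}=d_k\big(e^{-\rho_k}-e^{-\rho_{k-1}}\big)+b_{k+2}\big(e^{\rho_{k+1}}-e^{\rho_{k+2}}\big)+h(\Delta_k-\Delta_{k+1})\ge0 .$$

On the face $\rho_{n-1}=0$ we have $\dot\rho_{n-1}=d_{n-1}(1-e^{-\rho_{n-2}})+h\Delta_{n-1}\ge0$. The vector field thus never points out of the cone.

The auxiliary solutions start at $\rho=0$, so they stay in the cone, and so does their limit $\rho(t)$. The same holds for the stationary profile $\rho^{\rm s}$, which is itself a complete solution.

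*Contraction.* The Jacobian $J=\partial F/\partial\rho$ has non-negative off-diagonal entries. In the cone (13), using (3),

$$\begin{aligned}
-(J\Delta)_k&=b_ke^{\rho_k}\Delta_k-b_{k+1}e^{\rho_{k+1}}\Delta_{k+1}+d_{k+1}e^{-\rho_k}\Delta_k-d_ke^{-\rho_{k-1}}\Delta_{k-1}\\
&\ge e^{\rho_k}A_k+e^{-\rho_k}(\gamma_k\Delta_k-A_k)\\
&\ge\big[q(e^{\rho_k}-e^{-\rho_k})+\gamma_ke^{-\rho_k}\big]\Delta_k\;\ge\;\gamma\Delta_k .
\end{aligned}\tag{14}$$

Let $\theta_e=(\rho_e-\rho^{\rm s}_e)/\Delta_e$. Integrate the derivative of the vector field along the segment from $\rho^{\rm s}$ to $\rho(t)$, which lies in the cone. By (9) and (14),

$$\dot\theta_e=\sum_{e'\ne e}W_{ee'}(\theta_{e'}-\theta_e)-r_e\theta_e-\sum_{e'}N_{e'}\theta_{e'}, \tag{15}$$

with time-dependent coefficients $W_{ee'}\ge0$, $r_e\ge\gamma$ and $N_e\ge0$.

The last term is the feedback of the game. It can be arbitrarily large, but it is the same for all $e$. We absorb it by defining $f_*$ through $\dot f_*=\sum_eN_e\theta_e$ and setting $f_e=f_*+\theta_e$. Then

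$$\dot f_e=\sum_{e'\ne e}W_{ee'}(f_{e'}-f_e)+r_e(f_*-f_e),\qquad \dot f_*=\sum_eN_e(f_e-f_*). \tag{16}$$

Doeblin's estimate applies again. The oscillation of $f$ is the diameter of the set formed by $0$ and the $\theta_e$, and it decays at rate $\gamma$. It is also bounded as $t\to-\infty$, so it vanishes identically. Hence $\psi(t)=\psi_{\rm s}$, which proves convergence.

*The spectrum.* The linearized equation, restricted to the invariant space of functions $\sum_jw_j(k_j)$, also has the form (15). Its eigenvalues there have real part at most $-\gamma$. This space contains $x$, so the feedback vanishes on the quotient, and the remaining eigenvalues are non-zero eigenvalues of $\mathcal L$.

Since $\mathcal L$ is a sum of generators of independent modules, it suffices to consider a non-constant eigenfunction $w$ of one module. If $w$ depends only on $k$, its increments form an eigenvector of $J(\rho^{\rm s})$, and (14) bounds the eigenvalue by $-\gamma$. Otherwise we can antisymmetrize $w$ in some pair of loci, obtaining a non-zero eigenfunction that vanishes when those two letters agree. At its positive maximum the letters differ. Flipping the 0 to a 1 occurs at rate $qe^{\rho^{\rm s}_k}\ge q$ and leads to the value zero, so the eigenvalue is at most $-q$. This completes the proof of (B).

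## Long sequences

From now on $x=g(k/L)$, where $k$ is the total number of hawk alleles. We assume that $g$ is continuous, with $g(0)=0$ and $g(1)=1$, and that it has a continuous positive derivative on $(0,1]$. Concavity is not required. Put

$$b(z)=q(1-z),\qquad d(z)=(1-q)z,\qquad I(z)=\big(\sqrt{b(z)}-\sqrt{d(z)}\big)^2 .$$

**(C)** *Let $x^*\ne g(q)$, and let $L\to\infty$ with $\kappa\to\kappa_\infty\in(0,\infty]$. Then $(h_{\rm s}/L,\bar x_{\rm s})$ converges to the unique solution $(u,\xi)$, with $u\neq0$, of*

$$u\,\xi=\max_{0\le z\le1}\,[u\,g(z)-I(z)],\qquad \xi+u/\kappa_\infty=x^*. \tag{17}$$

*In the stationary population, $k/L$ converges in probability to $\bar z=g^{-1}(\xi)$. If $g'$ is continuous on $[0,1]$, then*

$$L\operatorname{Var}(x)\to(\bar z-q)\,g'(\bar z)/u. \tag{18}$$

The first equation in (17) is the maximum principle of ref. [4], which here has a short proof. On functions of $k$, the operator $G+Lux$ is similar to a symmetric tridiagonal matrix with off-diagonal entries $\sqrt{b_kd_{k+1}}$. Its row sums are $L[ug(k/L)-I(k/L)+o(1)]$, uniformly in $k$. The largest row sum bounds $\Lambda$ from above. The indicator of $\lfloor\sqrt L\rfloor$ consecutive values of $k$ next to the maximizer, used as a trial vector, gives the matching lower bound. Thus

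$$X(Lu)\to X_\infty(u)\equiv u^{-1}\max_z\,[ug(z)-I(z)].$$

The function $I$ vanishes only at $z=q$, and quadratically there, while $g'(q)>0$. So the maximizer has $I>0$. It follows that $X_\infty$, extended by $X_\infty(0)=g(q)$, is continuous and strictly increasing from 0 to 1. Pointwise convergence of increasing functions now carries the root of (5) to that of (17).

Taking the scalar product of the stationary equation with $x$ gives $h_{\rm s}\operatorname{Var}(x)=-\overline{Gx}$. Since $|Gx|\le L\max_k\Delta_k=o(L)$, the variance tends to zero and $k/L$ concentrates at $\bar z$. If $g'$ is continuous on $[0,1]$, then $Gx=(q-z)g'(z)+o(1)$ uniformly in $z=k/L$, and (18) follows.

For slow mutation, $\kappa_\infty=\infty$, we have $\xi=x^*$. Solving (17) for $u$ gives the limiting width

$$L\operatorname{Var}(x)\to|z^*-q|\,g'(z^*)\,\max_z\frac{|g(z)-x^*|}{I(z)}, \tag{19}$$

where $z^*=g^{-1}(x^*)$ and $z$ ranges over the side of $z^*$ that does not contain $q$. For $g(z)=z$ one finds $u=(\xi-q)/[\xi(1-\xi)]$. Equations (17) and (18) then reduce to the cubic equation and the variance $\xi(1-\xi)$ of ref. [3].

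## Sustained oscillations

Suppose now that the first few hawk alleles have a large effect, in the sense that

$$\sqrt z\,g'(z)\to\infty\qquad(z\to0). \tag{20}$$

Then $g(z)/\sqrt z\to\infty$, whereas $q-I(z)=O(\sqrt z)$. We can therefore define $x_{\rm c}$ by

$$\frac1{x_{\rm c}}=\max_{0<z\le1}\frac{q-I(z)}{q\,g(z)}. \tag{21}$$

Taking $z=q$ shows that $0<x_{\rm c}\le g(q)$.

**(D)** *Assume (20) and $0<x^*<x_{\rm c}$. There are $L_0$ and $\kappa_0$ such that, for all $L\ge L_0$ and $\kappa\ge\kappa_0$, the quasispecies is linearly unstable, and $\bar x(t)$ has no limit for Lebesgue-almost every initial distribution. For each $L\ge L_0$, eq. (4) also has non-constant periodic solutions at some values of $\kappa$.*

*The characteristic equation.* By (8), a number $\zeta$ with $\operatorname{Re}\zeta\ge0$ is an eigenvalue exactly when

$$1+K\operatorname{Cov}\big(x,(\zeta-\mathcal L)^{-1}x\big)=0. \tag{22}$$

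Differentiating the eigenvalue equation in $h$ gives $\partial_h\log\psi_h=(-\mathcal L)^{-1}x$ at $h_{\rm s}$, up to a constant. So at $\zeta=0$ the left side of (22) equals $1+KX'(h_{\rm s})>0$, and zero is never an eigenvalue.

Let $m(t)$ be the population average of $e^{t\mathcal L}x$, that is, the mean strategy of the ancestors a time $t$ ago. The definition of $\mathcal L$ gives $\overline{\mathcal Lw}=h_{\rm s}\operatorname{Cov}(x,w)$, and hence $m'(t)=h_{\rm s}\operatorname{Cov}(x,e^{t\mathcal L}x)$. Multiply (22) by $h_{\rm s}/K$ and integrate by parts. For $h_{\rm s}\ne0$ and $\operatorname{Re}\zeta>0$, the result is the equivalent equation

$$x^*-2\bar x_{\rm s}+\zeta\int_0^\infty e^{-\zeta t}m(t)\,dt=0. \tag{23}$$

To obtain $L_0$ and $\kappa_0$, it suffices to show that (23) eventually has a root with $\operatorname{Re}\zeta>0$ along an arbitrary sequence with $L\to\infty$ and $\kappa\to\infty$.

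*The ancestral line.* Put $v=q/x^*$. The assumption $x^*<x_{\rm c}$ says that

$$v\,g(z)+I(z)>q=I(0)\qquad(0<z\le1). \tag{24}$$

Hence (17) is solved by $u=-v$ and $\xi=x^*$, with the maximum attained at $z=0$. This is the localized phase known from fixed landscapes [5]. By (C), we have $h_{\rm s}/L\to-v$ and $\Lambda(h_{\rm s})/L\to-q$, and the population concentrates at $z^*$.

Under $\mathcal L$, the number $k$ increases at rate $U_k=b_k\psi_{\rm s}(k+1)/\psi_{\rm s}(k)$ and decreases at rate $D_k=d_k\psi_{\rm s}(k-1)/\psi_{\rm s}(k)$. The eigenvalue equation reads

$$U_k+D_k=B_k\equiv b_k+d_k+\Lambda(h_{\rm s})-h_{\rm s}g(k/L).$$

Since $U_kD_{k+1}=b_kd_{k+1}$ and $U_L=0$, we obtain the recursion

$$D_L=B_L,\qquad D_k=B_k-b_kd_{k+1}/D_{k+1}. \tag{25}$$

Uniformly in $k$, we have $B_k/L=B(k/L)+o(1)$, where $B=b+d-q+vg$. By (24), $B>2\sqrt{bd}$ on $(0,1]$. So

$$V(z)=\sqrt{B(z)^2-4b(z)d(z)}$$

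is positive and continuously differentiable there.

Fix $\delta>0$. The map $D\mapsto B-bd/D$ has the fixed point $D(z)=(B+V)/2$, with derivative $(B-V)/(B+V)$. For $z\in[\delta,1]$ it therefore contracts a neighbourhood of fixed size by a factor $r<1$. The errors $\epsilon_k=|D_k/L-D(k/L)|$ obey $\epsilon_L=o(1)$, and $\epsilon_k\le r\epsilon_{k+1}+o(1)$ as long as $\epsilon_{k+1}$ is small. By downward induction they tend to zero uniformly for $k\ge\delta L$. In that range the drift of $k/L$, which is $(B_k-2D_k)/L$, converges uniformly to $-V$.

The law of large numbers now follows by the usual argument [16]. The jumps of $k/L$ have size $1/L$ and total rate $O(L)$, so its martingale part has variance $O(t/L)$. By the inequalities of Doob and Gronwall, $k/L$ converges in probability to the solution of

$$\dot z=-V(z),\qquad z(0)=z^*, \tag{26}$$

until that solution reaches $2\delta$. Afterwards, since the drift is negative above $\delta$, the process can exceed $2\delta$ only by $o(1)$ on bounded time intervals.

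By (20), $V\sim vg\gg\sqrt z$ as $z\to0$. So $z(t)$ reaches zero at the finite time $T=\int_0^{z^*}dz/V$. As $\delta$ is arbitrary, $m(t)$ tends to $g(z(t))$ for $t<T$ and to $0$ for $t\ge T$. By dominated convergence, the left side of (23) tends to $-\Phi(\zeta)$, locally uniformly in $\operatorname{Re}\zeta>0$, where

$$\Phi(\zeta)=\int_0^Te^{-\zeta t}R(t)\,dt,\qquad R(t)=g'(z(t))\,V(z(t)). \tag{27}$$

The response kernel $R$ is positive and continuous on $[0,T)$, with integral $x^*$. As $t\to T$ it behaves as $vgg'$, which diverges by (20). The mean strategy thus responds most strongly to selection that acted a time $T$ earlier.

*An unstable root.* For monotone kernels, the location of the zeros of $\Phi$ goes back to Pólya [17]. Here only the end points are needed. The function $\Phi$ is entire and bounded in the right half-plane. So is

$$\tilde\Phi(\zeta)=e^{-\zeta T}\Phi(-\zeta)=\int_0^Te^{-\zeta t}R(T-t)\,dt,$$

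and the two have the same modulus on the imaginary axis.

We use the canonical factorization [18]. A bounded analytic function in the half-plane is the product of a Blaschke product, a singular factor carried by the boundary, a factor $e^{-\tau\zeta}$ with $\tau\ge0$, and an outer function. The outer function dominates in modulus every bounded analytic function with the same boundary modulus.

Suppose $\Phi$ has no zero with $\operatorname{Re}\zeta>0$. Then it has no Blaschke factor. It has no singular factor either, being analytic across the axis. Finally $\tau=0$, because $\zeta\Phi(\zeta)\to R(0)>0$ as $\zeta\to+\infty$. So $\Phi$ is outer and $|\tilde\Phi|\le|\Phi|$. But $\zeta\tilde\Phi(\zeta)\to\infty$ as $\zeta\to+\infty$, since $R$ diverges at $T$. This is a contradiction.

Hence $\Phi$ has a zero in the open right half-plane. It is not real, since $R>0$. By Hurwitz's theorem, eq. (23) eventually has a root near it, which proves linear instability.

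*Non-convergence and cycles.* Every orbit that converges to $\psi_{\rm s}$ eventually lies in its local centre-stable manifold, which has positive codimension. The initial data of such orbits form a null set. If $\bar x(t)$ has a limit, then $h$ is constant on the limit set of the orbit. By loss of memory, that set is a stationary state, hence $\psi_{\rm s}$. So $\bar x(t)$ has no limit for almost every initial distribution.

Now fix $L\ge L_0$. The linearization depends analytically on $K\ge0$ and is stable at $K=0$. The product $\prod_{i\le j}(\zeta_i+\zeta_j)$ over its eigenvalues is therefore analytic in $K$ and not identically zero. Thus imaginary eigenvalues occur at only finitely many $K\le\kappa_0L$, and the number of unstable eigenvalues changes across one of these values. The Hopf theorem for multiple eigenvalues [19] states that such a change, at an isolated parameter value where the Jacobian is invertible, forces non-constant periodic orbits to bifurcate. This completes the proof of (D).

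For $g(z)=z^\alpha$ with $0<\alpha<1/2$ and large $L$, the cost of fighting therefore separates two regimes.

(i) For *cheap* fights, $x^*\ge q^\alpha$, Jensen's inequality gives $x^*\ge\bar x_0$. Every population converges to the quasispecies, at every mutation rate.

(ii) For *costly* fights, $x^*<x_{\rm c}$, almost no population converges once mutation is slow enough.

For example, $q=1/2$ and $\alpha=1/4$ give $q^\alpha\approx0.841$ and $x_{\rm c}=(3/4)^{3/4}\approx0.806$. Both regimes also occur for $g(z)=(1-\varepsilon)z+\varepsilon z^{1/4}$, with any $0<\varepsilon<1$. Maps arbitrarily close to the additive one, in the uniform norm, can thus destabilize the quasispecies when fights are sufficiently costly.

## Discussion

Uniqueness and broadness of the hawk-dove quasispecies do not depend on the genetic architecture, but its stability does. Selection acts on rare ancestral genotypes whose descendants reach the bulk of the population only later, and epistasis sets the weight of this delayed response. Even when the population cycles, the game controls its average behaviour. On a non-constant periodic orbit the inequality (6) is strict, so the time-averaged strategy is closer to the Nash equilibrium than the stationary mean.

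The proof of (B) uses only that $h$ is a smooth decreasing function of $\bar x$ that vanishes at $x^*$. It therefore also applies to two-strategy games among several players whose payoff difference has this property.

Several questions remain. We do not know whether the second condition in (2) is needed for convergence, or what happens in the window between regimes (i) and (ii). The argument for (D) gives no values for $L_0$ and $\kappa_0$, and it does not decide whether the periodic orbits are stable. As in ref. [3], the population is infinite. This matters most for the oscillations, which are driven by genotypes that a finite population may lose.

## References

[1] M. Eigen, *Naturwissenschaften* **58** (1971) 465.

[2] J. Maynard Smith, *Evolution and the Theory of Games* (Cambridge University Press, 1982).

[3] M. Lässig, F. Tria and L. Peliti, *Europhys. Lett.* **62** (2003) 446; arXiv:cond-mat/0209086.

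[4] J. Hermisson, O. Redner, H. Wagner and E. Baake, *Theor. Popul. Biol.* **62** (2002) 9.

[5] A. Wolff and J. Krug, *Phys. Biol.* **6** (2009) 036007; arXiv:0901.0663.

[6] J. Hofbauer, *J. Math. Biol.* **23** (1985) 41.

[7] J. Bauer, M. Broom and E. Alonso, *Proc. R. Soc. A* **475** (2019) 20190355; arXiv:1905.07839.

[8] À. Calsina and S. Cuadrado, *J. Math. Biol.* **48** (2004) 135; **54** (2007) 489.

[9] D. Pais, C. H. Caicedo-Núñez and N. E. Leonard, *SIAM J. Appl. Dyn. Syst.* **11** (2012) 1754.

[10] D. F. P. Toupo and S. H. Strogatz, *Phys. Rev. E* **91** (2015) 052907.

[11] J. Alboszta and J. Miękisz, *J. Theor. Biol.* **231** (2004) 175.

[12] G. Birkhoff, *Trans. Amer. Math. Soc.* **85** (1957) 219.

[13] L. Altenberg, *Proc. Natl. Acad. Sci. USA* **109** (2012) 3705.

[14] V. Hutson, W. Shen and G. T. Vickers, *Proc. Amer. Math. Soc.* **129** (2001) 1669.

[15] H. J. Brascamp and E. H. Lieb, *J. Funct. Anal.* **22** (1976) 366.

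[16] T. G. Kurtz, *J. Appl. Probab.* **7** (1970) 49.

[17] G. Pólya, *Math. Z.* **2** (1918) 352.

[18] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), chap. II.

[19] S.-N. Chow, J. Mallet-Paret and J. A. Yorke, *Nonlinear Anal.* **2** (1978) 753; J. Ize, *Trans. Amer. Math. Soc.* **289** (1985) 757.
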